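\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\RN}{\RR_{\cN}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title{O-minimality for low-temperature phase diagrams}
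\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C64, 82B26; Secondary 82B20, 26E10, 30D60}
\keywords{Pirogov--Sinai theory, first-order phase transition, quasianalyticity, o-minimality}

\begin{document}

\begin{abstract}
We prove that the pressure, the phase diagram and all correlation functions of a low-temperature lattice spin system, with finitely many ground states and satisfying the Peierls condition, are definable in an o-minimal expansion of the real field. One structure serves for all such systems, in every dimension $d\ge2$. In particular, an analytic path of interactions meets only finitely many phase transitions, and the phase diagrams of a given system fall into finitely many topological types, however degenerate the perturbations.
\end{abstract}

\maketitle

\section*{Introduction}

We show that the lattice systems of Pirogov--Sinai theory depend on their parameters in a tame way: in infinite volume, and across first-order phase transitions, their thermodynamic functions are definable in one o-minimal structure. The Ising, Potts and Blume--Capel models at low temperature are systems of this kind, as are their small finite-range perturbations.

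Douglas, Grimm and Schlechter \cite{DGS1,DGS2} raised the problem of finding conditions under which the observables of a physical theory are definable in an o-minimal structure. One of their reasons is that such a theory has only finitely many phase transitions. Definability has been obtained for Feynman amplitudes and some solvable models \cite{DGS1}, and for functions with summable weak-coupling expansions \cite{GRV}.

About first-order transitions in infinite volume, the following is known. If the perturbations completely lift the degeneracy of the ground states, then the low-temperature phase diagram is a small deformation of the one at zero temperature \cite{PS,Z84}, and its strata are analytic \cite{Z87}. Analyticity breaks down, however, at the boundary of a stratum. Isakov \cite{Is} proved for the Ising model, and Friedli and Pfister \cite{FP} for models with two ground states, that the pressure has no analytic continuation through the transition. So these results do not prevent a coexistence line from crossing a straight line infinitely often on its way to a triple point. Nor do they describe the diagram of a degenerate family of perturbations.

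For lattice systems, the problem above thus takes the following form: \textsl{are the low-temperature phase diagram and observables definable in an o-minimal structure? In particular, is it impossible for transitions to accumulate along an analytic path?} We know of no earlier answer to the first question, nor to the second when there are more than two phases. We answer both in the affirmative.

To state the result, fix $d\ge2$, a finite set $S$ of spins and a nonempty $Q\subseteq S$, and put $B:=\{-1,0,1\}^d$. An \textbf{interaction} is a function $U:S^B\to\RR$. It has the formal Hamiltonian $\sum_{x\in\ZZ^d}U(\sigma_{x+B})$ and the \textbf{pressure}
\[
P(U):=\lim_{\Lambda}\frac1{|\Lambda|}\log\sum_{\sigma\in S^{\Lambda+B}}\exp\Big(-\sum_{x\in\Lambda}U(\sigma_{x+B})\Big),
\]
where $\Lambda$ runs through cubes increasing to $\ZZ^d$. For $q\in Q$, a site $x$ is \textbf{$q$-correct} in a configuration $\sigma$ if $\sigma\equiv q$ on $x+B$; it is \textbf{incorrect} if it is $q$-correct for no $q\in Q$. We write $U(q)$ for the value of $U$ at the constant pattern $q$. An interaction $U_0$ satisfies the \textbf{Peierls condition} if $U_0(q)=0$ for $q\in Q$ and there is $\kappa>0$ such that
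\[
\sum_xU_0(\sigma_{x+B})\ge\kappa\cdot\#\{\text{incorrect sites of }\sigma\}
\]
whenever $\sigma$ equals some $q\in Q$ outside a finite set. Grouping sites into blocks brings every periodic finite-range model with finitely many periodic ground states and the usual Peierls condition into this form, along with any finite list of periodic finite-range perturbations; see \cite[Section 2]{LM}.

We consider the interactions $U=\beta(U_0+W)$, with $(\beta,W)$ in
\[
\cD:=\{(\beta,W):\ \beta>\beta_0,\ \|W\|_\infty<\varepsilon_0\}.
\]
Let $\cD_q\subseteq\cD$ be the set where some translation-invariant Gibbs state makes the origin $q$-correct with probability greater than $\frac12$. The family $(\cD_q)_{q\in Q}$ is the \textbf{phase diagram}. Indeed, if $\beta_0$ is large and $\varepsilon_0$ is small, then on $\cD_q$ the Gibbs measures in cubes with boundary condition $q$ converge to a pure phase $\mu_q$, and every periodic Gibbs state is a mixture of these phases \cite{PS,Z84}. A function of the configuration is \textbf{local} if it depends on finitely many spins.

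\begin{mainthm}
There is a model complete, polynomially bounded and o-minimal expansion $\RN$ of $\RR_{\rm an}$ with the following property. For all $d\ge2$, $S$, $Q$ and $U_0$ satisfying the Peierls condition, there are $\beta_0,\varepsilon_0>0$ such that the o-minimal structure $(\RN,\exp)$ defines
\begin{enumerate}
\item the pressure $P(\beta(U_0+W))$, as a function on $\cD$;
\item the sets $\cD_q$, for $q\in Q$;
\item the functions $\mu_q(F):\cD_q\to\RR$, for all $q\in Q$ and all real local functions $F$.
\end{enumerate}
Their restrictions to bounded ranges of $\beta$ are definable in $\RN$.
\end{mainthm}

A \textbf{transition} of a path $\lambda$ in $\cD$ is a time near which the set $\{q:\lambda(t)\in\cD_q\}$ is not constant. The finiteness theorems of o-minimal geometry give:

\begin{maincor}
\begin{enumerate}
\item Every real analytic path $[0,1]\to\cD$ has finitely many transitions.
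\item For each $k$, there is a uniform bound on the number of transitions of polynomial paths in $\cD$ of degree at most $k$, on bounded or unbounded intervals.
\item As $\beta>\beta_0$ and the linear space $L$ of interactions vary, the diagrams $(\cD_q\cap(\{\beta\}\times L))_{q\in Q}$ fall into finitely many homeomorphism types, each with a semialgebraic representative. For fixed $L$, the type is the same for all large $\beta$.
\end{enumerate}
\end{maincor}

The underlying idea is Tougeron's description \cite{To} of multisummable functions as geometrically convergent sums of holomorphic functions whose domains shrink to a sector. Van den Dries and Speissegger built the o-minimal structure $\RR_{\mathcal G}$ from such sums \cite{DS}. The pressure has a decomposition of this kind: the droplets of diameter $k$ contribute at most $e^{-k}$, and they do so holomorphically as long as no competing phase is favoured by more than about $1/k$.

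Two obstacles keep us from applying \cite{DS}. First, the limiting domain is a half-plane, whereas summability of level one requires an opening greater than $\pi$. Second, the domains are cut out by the metastable free energies, which are not holomorphic themselves. We therefore replace the sum by a smooth function with small $\dbar$-derivative, in the manner of Dyn'kin \cite{Dy}. We measure this derivative against a tuple of functions, called a \emph{gauge}, that only has to satisfy a differential inequality. Section \ref{s:qa} shows that the resulting class is quasianalytic, and Section \ref{s:omin} that it satisfies the axioms of Rolin, Speissegger and Wilkie \cite{RSW}. In Sections \ref{s:contour} and \ref{s:def}, we show that the differences of metastable free energies form a gauge.

\begin{rmks}
(1) The structure $\RR_{\rm an,exp}$ does not suffice, even for the Ising model. The one-sided Taylor series of its pressure at zero field diverges \cite{Is}, while asymptotic power series of germs definable in $\RR_{\rm an,exp}$ converge \cite[Section 5]{DMM}.

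(2) Some assumption on the ground states is needed. Chazottes and Hochman \cite{CH} constructed finite-range models on $\ZZ^3$ for which no family of equilibrium states converges as $\beta\to\infty$. For some finite-dimensional family of perturbations of such a model, the low-temperature pressure is not definable in any o-minimal structure. Otherwise, maximizing the expectations of a dense sequence of local functions, one after another, would select a convergent family.
\end{rmks}

\section{Gauged functions}\label{s:qa}

\subsection{Preliminaries}
Smooth means $C^\infty$ in the real sense, and $\dbar u$ is the tuple of all $\partial u/\partial\bar z_j$. The letters $C$ and $c$ denote positive constants that may change from line to line, and we put $e^{-c/0}:=0$. We fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

For $a\in\RR^n$, let $\cE_a$ be the ring of germs at $a$ of smooth functions $\CC^n\to\CC$ that are real on $\RR^n$. For a possibly empty tuple $g=(g_1,\dots,g_s)$ in $\cE_a$, put
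\[
w_g:=\max\{0,-\re g_1,\dots,-\re g_s\}.
\]
This is a Lipschitz germ. A germ $u$ is \textbf{$g$-negligible} if $|u|\le Ce^{-c/w_g}$ near $a$.

\begin{df}
A tuple $f$ in $\cE_a$ is \textbf{$g$-holomorphic} if $\dbar f$ is $g$-negligible. It is \textbf{weakly $g$-holomorphic} if, near $a$,
\[
|\dbar f|\le C|f|+Ce^{-c/w_g}.
\]
The tuple $g$ is a \textbf{gauge} at $a$ if $g_j(a)\ge0$ and $g_j$ is weakly $g$-holomorphic, for each $j$. A gauge is \textbf{positive} if each $g_j$ is nonnegative on $\RR^n$ near $a$.
\end{df}

Enlarging $g$ increases $w_g$. So the concatenation of two gauges is a gauge, and a germ that is holomorphic for one of them is holomorphic for the concatenation.

\begin{expl}
Let $f_k$ be holomorphic on $\{\re z>-3/k\}$, real on the real axis and bounded by $e^{-k}$. Then $\sum_k\chi(-k\re z)f_k(z)$ is $g$-holomorphic at $0$ for the gauge $g=z$, and it equals $\sum_kf_k$ on the right half-plane. The substitution $z=t^2$ makes the gauge positive.
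\end{expl}

\begin{lemma}\label{l:deriv}
All partial derivatives of a smooth $g$-negligible germ are $g$-negligible. The estimates hold on a common neighbourhood of $a$, with constants depending on the derivative.
\end{lemma}

\begin{proof}
Suppose that $|u|\le Ce^{-c/w_g}$ on an open set. By induction, it suffices to estimate the first derivatives on its compact subsets. For small $h>0$, Taylor's formula gives
\[
|Du(z)|\le C\Big(h+h^{-1}\sup_{|z'-z|\le h}|u(z')|\Big).
\]
If $w_g(z)=0$, let $h\to0$. If $w_g(z)$ is small and positive, take $h=e^{-c/(4w_g(z))}$. Then $w_g\le2w_g(z)$ on the ball of radius $h$, so $|Du(z)|\le Ch$. Where $w_g$ is bounded below, there is nothing to prove.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{l:max}
Let $\Sigma\subseteq\{t\in\CC:|t|<r\}$ be open, and let $u:\overline\Sigma\to\CC^N$ be continuous, and smooth on $\Sigma$. Assume that $|\dbar u|\le A|u|+M$ on $\Sigma$, where $8Ar\le1$. Then
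\[
\sup_\Sigma|u|\le2\sup_{\partial\Sigma}|u|+8rM.
\]
\end{lemma}

\begin{proof}
The Cauchy transform $v(t):=\frac1\pi\int_\Sigma\frac{\dbar u(s)}{t-s}$, taken with respect to area, is continuous on $\CC$ and bounded by $2r\sup|\dbar u|$. Since $u-v$ is holomorphic on $\Sigma$, we get $\sup|u|\le\sup_{\partial\Sigma}|u|+4r(A\sup|u|+M)$.
\end{proof}

\subsection{Quasianalyticity}
We call a smooth germ \textbf{flat} if its Taylor series vanishes. The next proof climbs through the levels one at a time, as the relative Watson lemma of Malgrange and Ramis does \cite{MR}. To reach the critical opening, it uses a variant of Ilyashenko's standard domains \cite{Il}.

\begin{prop}[Quasianalyticity]\label{p:qa}
Let $g$ be a positive gauge at $0\in\RR$, and let $f\in\cE_0$ be $g$-holomorphic. If $f|_\RR$ is flat at $0$, then $f|_\RR$ vanishes near $0$.
\end{prop}

\begin{proof}
Discarding the $g_j$ with $g_j(0)>0$, we assume that $g(0)=0$. Then $w_g\le C|t|$, so $e^{-c/w_g}=O(|t|^n)$ for all $n$. Suppose that $u\in\cE_0$ is weakly $g$-holomorphic, vanishes at $0$ and is not flat. If its lowest homogeneous part in $(t,\bar t)$ has degree $k$, then $\dbar u=O(|t|^k)$, so this part is a multiple of $t^k$. Therefore $f$ is flat, and each $g_j$ is either flat or of the form
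\[
g_j(t)=c_jt^{k_j}+O(|t|^{k_j+1}),\qquad c_j>0,\quad k_j\ge1.
\]
Let $G$ be the tuple consisting of $f$ and the flat $g_j$. Let $g'$ be the tuple of the remaining $g_j$, put $w:=w_{g'}$, and let $l\ge1$ be an integer bounding all the $k_j$. Since $w_g\le\max\{|G|,w\}$ and $e^{-c/|G|}\le C|G|$, there are $A>0$ and $r\in(0,1)$ with $8Ar\le1$ such that
\begin{equation}\label{e:G}
|\dbar G|\le A|G|+Ce^{-c/w}\qquad\text{for }|t|\le r.
\end{equation}

\smallskip\noindent\textbf{Claim.} For $k=1,\dots,l$, we have
\begin{equation}\label{e:level}
|G(t)|\le C\exp(-c|t|^{-k})\qquad\text{for small $t$ with }|\arg t|\le\frac\pi{2k}.
\end{equation}

For $k=1$, apply Lemma \ref{l:max} to $G/t^n$ on the disk of radius $r$. As $w\le C|t|$, we obtain $|G(t)|\le(Cn|t|)^n$ for all $n\ge1$, with $C$ independent of $n$. The choice $n=\lfloor1/(eC|t|)\rfloor$ gives \eqref{e:level}.

Now assume \eqref{e:level} for some $k\le l$, and write $4\delta$ for the constant $c$ in it. For a large $b>0$, put
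\[
\xi(t):=t^{-k}-bt^{\frac12-k},\qquad \Sigma:=\Big\{t\ne0:\ |\arg t|<\frac\pi{2k},\ \re\xi(t)>0\Big\}.
\]
For $|\arg t|\le\pi/(2k)$, we have $\re t^{\frac12-k}\ge\sin(\frac\pi{4k})|t|^{\frac12-k}$. Hence, on $\overline\Sigma\setminus\{0\}$, we have $0\le\re\xi\le\re t^{-k}$ and
\[
\frac\pi2-k|\arg t|\ge\cos(k\arg t)\ge b\sin\Big(\frac\pi{4k}\Big)|t|^{1/2}.
\]
In particular, $\re\xi=0$ on $\partial\Sigma\setminus\{0\}$. If $b$ is large, then \eqref{e:G} and \eqref{e:level} hold on $\overline\Sigma$, and $\re g_j\ge0$ on $\Sigma$ whenever $k_j\le k$. Thus $w\le C|t|^{k+1}$ on $\Sigma$, and $w=0$ on $\Sigma$ if $k=l$.

For $\lambda\ge1$, let $\Phi_\lambda(t):=\exp(\lambda\xi(t)+\delta t^{-k}\log t)$. On $\overline\Sigma\setminus\{0\}$, we have
\[
|\Phi_\lambda|\le\exp\big((\lambda+\delta\log|t|)\re\xi+2\delta|t|^{-k}\big).
\]
So $G\Phi_\lambda$ tends to $0$ at the origin, and it is bounded on $\partial\Sigma$ independently of $\lambda$. Moreover, on $\Sigma$,
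\[
|\Phi_\lambda|e^{-c/w}\le\exp\big((\lambda+2\delta)|t|^{-k}-c|t|^{-k-1}\big)\le\exp(C\lambda^{k+1}).
\]
Lemma \ref{l:max} now gives $|G\Phi_\lambda|\le C\exp(C\lambda^{k+1})$ on $\Sigma$. Small $t\neq0$ with $|\arg t|\le\pi/(2k+2)$ belong to $\Sigma$ and satisfy $\re\xi\ge c|t|^{-k}$. For these $t$,
\[
|G(t)|\le C\exp\big(C\lambda^{k+1}-c\lambda|t|^{-k}+C|t|^{-k}\log(1/|t|)\big).
\]
Taking $\lambda=c'/|t|$ with $c'>0$ small, we obtain \eqref{e:level} for $k+1$. This proves the claim.

\smallskip
Finally, if $k=l$, then Lemma \ref{l:max} applies with $M=0$, so $G\Phi_\lambda$ is bounded on $\Sigma$ independently of $\lambda$. Letting $\lambda\to\infty$, we find that $G=0$ on $\Sigma$. Hence $f(t)=0$ for small $t>0$, and the substitution $t\mapsto-t$ takes care of $t<0$.
\end{proof}

\section{The structure $\RN$}\label{s:omin}

\subsection{Composition and implicit functions}

\begin{lemma}\label{l:comp}
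\begin{enumerate}
\item Let $g$ be a gauge at $a$, let $\phi\in\cE_a^m$ be $g$-holomorphic, and let $h$ be a gauge at $\phi(a)$. Then $g':=(g,h\circ\phi)$ is a gauge at $a$. If $f$ is (weakly) $h$-holomorphic, then $f\circ\phi$ is (weakly) $g'$-holomorphic.
\item Let $h$ be a gauge at $(a,b)\in\RR^n\times\RR^m$, and let $f\in\cE^m_{(a,b)}$ be weakly $h$-holomorphic with $f(a,b)=0$. Assume that the Jacobian matrix of $f|_{\RR^{n+m}}$ in the last $m$ variables is invertible at $(a,b)$. Then there is a unique $\phi\in\cE_a^m$ with $\phi(a)=b$ and $f(z,\phi(z))=0$. Moreover, $g(z):=h(z,\phi(z))$ is a gauge, and $\phi$ is $g$-holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the identity $w_h\circ\phi=w_{h\circ\phi}$ and the chain rule estimate
\begin{equation}\label{e:chain}
|\dbar(f\circ\phi)|\le C|\dbar\phi|+C|(\dbar f)\circ\phi|,
\end{equation}
applied to $f$ and to the components of $h$.

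In (2), we have $\dbar f(a,b)=0$, so the differential of $f$ at $(a,b)$ is complex linear. The smooth implicit function theorem provides $\phi$, which is real on $\RR^n$ by uniqueness. Denoting the last $m$ variables by $y$, we have, at the points $(z,\phi(z))$,
\[
\partial_yf\cdot\dbar\phi=-\dbar_zf-\dbar_yf\cdot\overline{\partial\phi}.
\]
At these points $f=0$, so $|\dbar f|\le Ce^{-c/w_g}$. Hence $\dbar\phi$ is $g$-negligible, and $g$ is a gauge by \eqref{e:chain}.
\end{proof}

\subsection{Division by a coordinate}
We write $z=(z',z_n)$ and $\pr(z):=(z',0)$.

\begin{lemma}\label{l:div}
Let $f\in\cE_0$ be $g$-holomorphic for a positive gauge $g$, and assume that $f(x',0)=0$ for real $x'$. Then there is a $(g,g\circ\pr)$-holomorphic $h\in\cE_0$ such that $f=x_nh$ on $\RR^n$.
\end{lemma}

\begin{proof}
Replace $g$ by the positive gauge $(g,g\circ\pr)$ and $f$ by $f-f\circ\pr$; this does not change $f$ on $\RR^n$. Put $w:=w_g$ and $w_0:=w\circ\pr$. Then $w_0\le w$ and, for some $L>0$,
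\begin{equation}\label{e:lip}
w(z',sz_n)\le w_0(z)+L|z_n|\qquad\text{for }0\le s\le1.
\end{equation}
We have $f=z_nI+\bar z_nJ$, where
\[
I(z):=\int_0^1\frac{\partial f}{\partial z_n}(z',sz_n)\,ds,\qquad J(z):=\int_0^1\frac{\partial f}{\partial\bar z_n}(z',sz_n)\,ds.
\]
For $z_n\ne0$, define
\[
\eta(z):=\frac{\bar z_n}{z_n}\prod_j\chi\Big(\frac{-\re g_j(z',0)}{|z_n|}\Big),\qquad h:=I+\eta J.
\]
Thus $h=f/z_n$ where $w_0\le|z_n|$, and in particular on $\RR^n$; and $\eta=0$ where $w_0\ge2|z_n|$. The derivatives of $\eta$ of order $k$ are $O(|z_n|^{-k})$. On the support of $\eta$, every derivative of $J$ is $O(e^{-c/|z_n|})$, by \eqref{e:lip} and Lemma \ref{l:deriv}. So $\eta J$ extends smoothly by $0$ to $\{z_n=0\}$, and $h\in\cE_0$. By continuity, it remains to estimate $\dbar h$ at points with $z_n\ne0$.

\smallskip\noindent\textbf{Case 1:} $w_0(z)<|z_n|$. Then $\dbar h=\dbar f/z_n$ and $w(z)\le(L+1)|z_n|$, so $|\dbar h(z)|\le Ce^{-c/w(z)}$.

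\smallskip\noindent\textbf{Case 2:} $w_0(z)\ge|z_n|$. Then $w(z',sz_n)\le(L+1)w(z)$ for $0\le s\le1$. By Lemma \ref{l:deriv}, the quantities $\dbar I$, $J$ and $\dbar J$ are $O(e^{-c/w(z)})$ at $z$. Moreover, $\dbar\eta(z)$ vanishes unless $w(z)\le(L+2)|z_n|$, so it is $O(1/w(z))$. The same estimate for $\dbar h$ follows.
\end{proof}

\subsection{O-minimality}
Let $\cN_a$ be the set of real germs at $a\in\RR^n$ that have a $g$-holomorphic extension for some positive gauge $g$. The defining conditions then hold at all nearby real points as well. For a compact box $I\subseteq\RR^n$ with nonempty interior, let $\cN_I$ consist of the functions that extend to a neighbourhood of $I$ with germ in $\cN_a$ at every point $a$. Let $\RN$ be the expansion of the real field by all members of $\cN_{[-1,1]^n}$, for all $n$, extended by $0$. The empty gauge shows that $\RN$ expands $\RR_{\rm an}$.

We use the following criterion \cite[Section 3 and Theorems 5.2 and 5.4]{RSW}. Suppose given, for each such box, an $\RR$-algebra of smooth functions containing the coordinates. Assume that
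\begin{enumerate}
\item[(a)] the system is closed under composition, restriction and partial differentiation, and each member extends to a member on a box that contains the given box in its interior;
\item[(b)] the Taylor map is injective on the algebras of germs at $0$;
\item[(c)] these germs are closed under taking implicit functions;
\item[(d)] if the Taylor series of such a germ is divisible by a coordinate, then so is the germ, within its algebra.
\end{enumerate}
Then the corresponding expansion of the real field is model complete, o-minimal and polynomially bounded.

\begin{thm}\label{t:omin}
The structure $\RN$ is model complete, o-minimal and polynomially bounded, and $(\RN,\exp)$ is o-minimal.
\end{thm}

\begin{proof}
The operations of Lemma \ref{l:comp} preserve positivity of gauges. So that lemma and Lemma \ref{l:deriv} show that the $\cN_I$ are algebras satisfying (a) and (c).

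For (b), let $f\in\cN_0$ be flat, and choose a ball about $0$ at each point $a$ of which $f$ has its germ in $\cN_a$. Let $x$ be in this ball. The set of $t\in[0,1]$ at which $t\mapsto f(tx)$ is flat is closed and contains $0$, and it is open by Proposition \ref{p:qa}. Hence $f(x)=0$.

For (d), if the Taylor series of $f$ is divisible by the last coordinate, then $f(x',0)=0$ by (b), and Lemma \ref{l:div} applies. Finally, $(\RN,\exp)$ is a reduct of the Pfaffian closure of $\RN$, which is o-minimal \cite{Sp}.
\end{proof}

\subsection{Corners}
The gauges arising from lattice systems are not positive, and their components are only weakly holomorphic, so they cannot serve as coordinates. The next proposition replaces them by coordinates that cut out the same corner.

\begin{prop}\label{p:corner}
Let $g=(g_1,\dots,g_s)$ be a gauge at $a\in\RR^n$ such that $g(a)=0$ and the differentials of the $g_j|_{\RR^n}$ at $a$ are linearly independent. Put $A:=\{x\in\RR^n:g_j(x)\ge0\text{ for all }j\}$, and let $f$ be $g$-holomorphic. Then, for every small ball $O$ about $a$, the set $A\cap O$ and the function $f|_{A\cap O}$ are definable in $\RN$.
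\end{prop}

\begin{proof}
Assume that $a=0$. For each $j$, choose $v_j\in\RR^n$ such that, at $0$, we have $dg_j(v_j)=1$ and $dg_i(v_j)=-1$ for $i\ne j$. By Lemma \ref{l:comp}, the equation $g_j(z-yv_j)=0$ has a solution $y=h_j(z)$. Moreover, with $\Pi_j(z):=z-h_j(z)v_j$, the tuple $g\circ\Pi_j$ is a gauge and $h_j$ is $(g\circ\Pi_j)$-holomorphic.

On $\RR^n$ near $0$, the function $h_j$ has the same sign as $g_j$, and $dh_j(0)=dg_j(0)$. For $x\in A$ near $0$, we have $h_j(x)\ge0$, and $g_i$ increases in the direction $-v_j$ if $i\ne j$. Hence $\Pi_j(x)\in A$. So the gauge
\[
g':=(g,\,g\circ\Pi_1,\dots,g\circ\Pi_s)
\]
is nonnegative on $A$ near $0$.

Complete $h_1,\dots,h_s$ by real linear forms to a $g'$-holomorphic coordinate system $H$. By Lemma \ref{l:comp}(2), the tuple $g'\circ H^{-1}$ is a gauge, and $H^{-1}$ is holomorphic for it. Put
\[
\phi(y):=H^{-1}(y_1^2,\dots,y_s^2,y_{s+1},\dots,y_n).
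\]
Then $\phi$ maps each small real box about $0$ onto a neighbourhood of $0$ in $A$, so the gauge $g'\circ\phi$ is positive. By Lemma \ref{l:comp}(1), the components of $\phi$ and the germ $f\circ\phi$ restrict to members of $\cN_0$. The proposition follows.
\end{proof}

\section{Contour models with complex weights}\label{s:contour}

The truncation procedure below, and the proof of Proposition \ref{p:bounds}, follow Zahradn\'{\i}k \cite{Z84}, Borgs and Imbrie \cite{BI}, and Biskup, Borgs, Chayes and Koteck\'y \cite{BBCK}. The last of these papers constructs $C^2$ metastable free energies of one complex parameter, with holomorphic approximations on shrinking domains. As we need several parameters, all derivatives and the correlation functions, we give the proofs.

\subsection{Preliminaries}
Distances in $\ZZ^d$ refer to the maximum norm, and two sites are adjacent if their distance is $1$. We write $\partial\Lambda$ for the set of sites of $\Lambda$ adjacent to the complement $\Lambda^c$.

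A \textbf{contour} is a configuration $\gamma$ whose set $\bar\gamma$ of incorrect sites is finite, nonempty and connected. We put $|\gamma|:=|\bar\gamma|$ and $\delta(\gamma):=1+\diam\bar\gamma$. On each component of $\bar\gamma^c$, the configuration $\gamma$ is constant with value in $Q$. Its value on the infinite component is its \textbf{type}, and $\Int_m\gamma$ is the union of the finite components on which it equals $m$. We put $\Int\gamma:=\bigcup_m\Int_m\gamma$ and call $V(\gamma):=\bar\gamma\cup\Int\gamma$ the \textbf{volume} of $\gamma$. Every coordinate line through a site of $V(\gamma)$ meets $\bar\gamma$, and we have
\begin{equation}\label{e:geom}
\delta(\gamma)\le|\gamma|,\qquad|V(\gamma)|\le\delta(\gamma)|\gamma|,\qquad\sum_m|\partial\Int_m\gamma|\le3^d|\gamma|.
\end{equation}
If $\sigma$ equals some $q\in Q$ outside a finite set, then each component of its set of incorrect sites is $\bar\gamma$ for a unique contour $\gamma$ that agrees with $\sigma$ on $\bar\gamma+B$. These are the contours of $\sigma$; see \cite[Chapter 7]{FV}.

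A contour \textbf{lies in} a finite set $\Lambda$ if $\dist(V(\gamma),\Lambda^c)>1$. The contours lying in $\Int\gamma$ have smaller $\delta$ than $\gamma$. An \textbf{external family} in $\Lambda$ is a set $\Gamma$ of contours of a given type that lie in $\Lambda$ and whose volumes have mutual distances greater than $1$. We write $V(\Gamma)$ for the union of these volumes.

Our parameters $p=(\theta,u)$ range over
\[
\Omega:=\Big\{(\theta,u)\in\CC^Q\times\CC^r:\ \tfrac12<\max_q|\theta_q|<2,\ \max_i|u_i|<2\Big\}.
\]
Let $\Omega_0\subset\Omega$ be the compact set of points with all coordinates in $[0,1]$ and $\max_q\theta_q=1$. For each contour $\gamma$, we assume given a holomorphic function $\rho(\gamma)$ of $u$, real for real $u$ and invariant under translations of $\gamma$, such that
\begin{equation}\label{e:peierls}
|\rho(\gamma)|\le e^{-\tau|\gamma|}.
\end{equation}
The constant $\tau$ will be chosen large in terms of $d$, $|S|$ and $r$.

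Consider the configurations that equal $q$ outside a finite set and whose contours all lie in $\Lambda$. The \textbf{weight} of such a configuration is the product of the $\rho(\gamma)$ over its contours, times a factor $\theta_m$ for each $m$-correct site in $\Lambda$. Let $Z_q(\Lambda)$ be the sum of these weights. Sorting by outermost contours gives
\begin{equation}\label{e:ext}
Z_q(\Lambda)=\sum_\Gamma\theta_q^{|\Lambda\setminus V(\Gamma)|}\prod_{\gamma\in\Gamma}N_\gamma,\qquad N_\gamma:=\rho(\gamma)\prod_mZ_m(\Int_m\gamma),
\end{equation}
where $\Gamma$ runs through the external families of type $q$ in $\Lambda$. We write $Z_{q,n}(\Lambda)$ for the same sum restricted to contours with $\delta(\gamma)\le n$. All these functions are holomorphic on $\Omega$.

Now let $K$ be a translation-invariant complex function on the contours of type $q$. Let $\cZ(\Lambda;K)$ be the sum of $\prod K(\gamma)$ over all sets of such contours that lie in $\Lambda$ and whose sets $\bar\gamma$ have mutual distances greater than $1$. As above,
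\begin{equation}\label{e:pol}
\cZ(\Lambda;K)=\sum_\Gamma\prod_{\gamma\in\Gamma}K(\gamma)\,\cZ(\Int\gamma;K).
\end{equation}
We work in the Banach space of those $K$ for which $\|K\|:=\sup_\gamma|K(\gamma)|e^{\tau_0|\gamma|}$ is finite. Here $\tau_0=\tau_0(d,|S|)$ is so large that $\sum_{\gamma:\,0\in V(\gamma)}e^{-\tau_0|\gamma|}\le1$ and that the cluster expansion \cite{KP}, \cite[Chapter 5]{FV} takes the following form, with $\epsilon:=\frac1{10}$. For $\|K\|<1$, the function $\log\cZ(\Lambda;K)$ is the sum of the usual terms $\phi(\cC;K)$ over the clusters $\cC$ of contours lying in $\Lambda$, and
\[
\sum_{\cC:\ 0\in V(\cC)}|\phi(\cC;K)|\,e^{|\cC|}\le\frac\epsilon2.
\]
In this formula, $|\cC|$ is the total size of the contours of $\cC$, and $V(\cC)$ is the union of their volumes, a connected set. Put $\psi(K):=\sum_{\cC:\,0\in V(\cC)}\phi(\cC;K)/|V(\cC)|$. Comparing clusters gives the following three facts.
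\begin{enumerate}
\item[(E1)] We have $\cZ(\Lambda;K)=\exp(\psi(K)|\Lambda|+\Delta(\Lambda;K))$, with $|\psi|\le\epsilon$ and $|\Delta|\le\epsilon|\partial\Lambda|$.
\item[(E2)] If $K$ and $K'$ agree on all contours with $\delta(\gamma)\le k$, then $|\psi(K)-\psi(K')|\le\epsilon e^{-k}$.
\item[(E3)] If $\dist(V,\Lambda^c)>1$, then $|\Delta(\Lambda\setminus V;K)-\Delta(\Lambda;K)|\le\epsilon|\partial(V^c)|$. For fixed $V$, this difference has a limit $\Delta^+(V;K)$ as $\Lambda\uparrow\ZZ^d$.
\end{enumerate}
Indeed, only clusters with $V(\cC)$ meeting $\partial\Lambda$ contribute to $\Delta$ in (E1), and only those meeting $\partial(V^c)$ contribute in (E3). The functions $\psi$, $\Delta$ and $\Delta^+$ are holomorphic on the open unit ball and real for real $K$. By Cauchy's inequalities, their differentials of any fixed order obey the same bounds on $\{\|K\|\le\frac12\}$, up to a constant factor.

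\subsection{Truncated weights}
Put $b:=3^{d+1}$ and assume that $\tau\ge\tau_0+2b+2$. We define weights $K_q(\gamma)$, for $\gamma$ of type $q$, by induction on $\delta(\gamma)$. Once they are defined for $\delta(\gamma)\le n$, let $K_{q,n}$ be their extension by $0$ to the other contours, so that $K_{q,0}=0$, and put
\[
\zeta_{q,n}:=\theta_qe^{\psi(K_{q,n})},\qquad\zeta_{*,n}:=\max_m|\zeta_{m,n}|,\qquad a_{q,n}:=\log\frac{\zeta_{*,n}}{|\zeta_{q,n}|}\in[0,\infty].
\]
Note that $\zeta_{*,n}\ge e^{-1}$. For $\delta(\gamma)=n\ge1$, we set
\begin{equation}\label{e:K}
K_q(\gamma):=\frac{\chi_{q,n}\,N_\gamma}{\theta_q^{|V(\gamma)|}\,\cZ(\Int\gamma;K_{q,n-1})},\qquad\chi_{q,n}:=\prod_m\chi\Big(n\log\Big|\frac{\zeta_{m,n-1}}{\zeta_{q,n-1}}\Big|\Big),
\end{equation}
where $\chi(-\infty):=1$, and both expressions are $0$ if $\theta_q=0$. The cutoff $\chi_{q,n}$ equals $1$ if $na_{q,n-1}\le1$ and $0$ if $na_{q,n-1}\ge2$. It follows that $K_q(\gamma)$ is smooth on $\Omega$; it is real at real points. Proposition \ref{p:bounds}(1) will keep $\|K_{q,n}\|\le\frac12$, so the induction can proceed.

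We record two observations, valid as soon as this bound holds at stage $n$. By (E2), for $k\le n$,
\begin{equation}\label{e:compare}
|\psi(K_{q,k})-\psi(K_{q,n})|\le\epsilon e^{-k}.
\end{equation}
Next, suppose that $k\le n$ and $ka_{q,n}\le\frac12$ at a point $p$, where $0\cdot\infty:=0$. For $1\le i\le k$, we get $ia_{q,i-1}\le\frac12+2\epsilon ie^{1-i}<1$, so $\chi_{q,i}=1$ near $p$. Comparing \eqref{e:ext}, \eqref{e:pol} and \eqref{e:K}, we find that, near $p$,
\begin{equation}\label{e:exact}
K_{q,k}\text{ is holomorphic}\quad\text{and}\quad Z_{q,k}(\Lambda)=\theta_q^{|\Lambda|}\cZ(\Lambda;K_{q,k})\text{ for all }\Lambda.
\end{equation}

\begin{prop}\label{p:bounds}
For all $n\ge0$ and $q\in Q$, we have on $\Omega$:
\begin{enumerate}
\item $|K_q(\gamma)|\le e^{-(\tau-2b)|\gamma|}$ for $\delta(\gamma)\le n$;
\item $|Z_{q,n}(\Lambda)|\le\zeta_{*,n}^{|\Lambda|}\,e^{|\partial\Lambda|}$ for every finite $\Lambda$.
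\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$; the case $n=0$ is clear. Let $\delta(\gamma)=i\le n$. Then $Z_m(\Int_m\gamma)=Z_{m,i-1}(\Int_m\gamma)$, so (2) for $i-1$ gives
\[
|N_\gamma|\le e^{-(\tau-3^d)|\gamma|}\,\zeta_{*,i-1}^{|\Int\gamma|}.
\]
By \eqref{e:geom} and \eqref{e:compare}, passing from $\zeta_{*,i-1}$ to a later $\zeta_{*,j}$ costs a factor of at most $e^{\epsilon|\gamma|}$. Hence
\begin{equation}\label{e:N}
|N_\gamma|\le\zeta_{*,j}^{|V(\gamma)|}\,e^{-(\tau-b)|\gamma|}
\end{equation}
for $j=n-1$, and also for $j=n$ once (1) is proved.

Let $\delta(\gamma)=n$. On the support of $\chi_{q,n}$, we have $a_{q,n-1}|V(\gamma)|\le2|\gamma|$, so (E1) gives
\begin{equation}\label{e:den}
\big|\theta_q^{|V(\gamma)|}\cZ(\Int\gamma;K_{q,n-1})\big|\ge|\zeta_{q,n-1}|^{|V(\gamma)|}e^{-\epsilon(3^d+1)|\gamma|}\ge\zeta_{*,n-1}^{|V(\gamma)|}\,e^{-b|\gamma|}.
\end{equation}
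Together with \eqref{e:N}, this proves (1).

For (2), put $a:=a_{q,n}$, and let $k\le n$ be maximal with $ka\le\frac12$. By \eqref{e:exact} and (E1), we have $|Z_{q,k}(\Lambda')|\le|\zeta_{q,k}|^{|\Lambda'|}e^{\epsilon|\partial\Lambda'|}$ for all $\Lambda'$. This settles the case $k=n$, so assume that $k<n$. Then $\epsilon e^{-k}\le\epsilon/(k+1)\le a/2$.

Put $\hat K(\gamma):=e^{-(\tau_0+1)|\gamma|}$ if $k<\delta(\gamma)\le n$, and $\hat K(\gamma):=0$ otherwise. Then $\hat\psi:=\psi(\hat K)$ lies in $[0,\epsilon e^{-k}]$, so \eqref{e:compare} gives $|\zeta_{q,k}|\le\zeta_{*,n}e^{-\hat\psi}$. Summing first over the small contours in \eqref{e:ext}, we obtain
\[
Z_{q,n}(\Lambda)=\sum_\Gamma Z_{q,k}(\Lambda\setminus V(\Gamma))\prod_{\gamma\in\Gamma}N_\gamma,
\]
where $\Gamma$ runs through the external families with $k<\delta(\gamma)\le n$ for all $\gamma\in\Gamma$. We have $|\partial(\Lambda\setminus V(\Gamma))|\le|\partial\Lambda|+3^d\sum_{\gamma\in\Gamma}|\gamma|$, and (E1) gives $e^{\hat\psi|V(\gamma)|}\le\cZ(\Int\gamma;\hat K)e^{\epsilon(3^d+1)|\gamma|}$. Using \eqref{e:N} and then \eqref{e:pol}, we get
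\begin{align*}
|Z_{q,n}(\Lambda)|&\le\zeta_{*,n}^{|\Lambda|}\,e^{\epsilon|\partial\Lambda|-\hat\psi|\Lambda|}\sum_\Gamma\prod_{\gamma\in\Gamma}e^{-(\tau-2b)|\gamma|}\cZ(\Int\gamma;\hat K)\\
&\le\zeta_{*,n}^{|\Lambda|}\,e^{\epsilon|\partial\Lambda|-\hat\psi|\Lambda|}\,\cZ(\Lambda;\hat K)\le\zeta_{*,n}^{|\Lambda|}\,e^{2\epsilon|\partial\Lambda|}.\qedhere
\end{align*}
\end{proof}

By part (1), the $K_{q,n}$ converge to $K_q$ in norm, uniformly on $\Omega$. We define $\zeta_q$, $\zeta_*$ and $a_q$ from $K_q$ as above; then \eqref{e:compare} and \eqref{e:exact} also hold for $n=\infty$. In particular,
\begin{equation}\label{e:limit}
|Z_q(\Lambda)|\le\zeta_*^{|\Lambda|}e^{|\partial\Lambda|}\ \text{ on }\Omega,\qquad Z_q(\Lambda)=\theta_q^{|\Lambda|}\cZ(\Lambda;K_q)\ \text{ where }a_q=0.
\end{equation}

\subsection{Derivatives}

\begin{prop}\label{p:smooth}
Each $K_q$ is a smooth Banach-valued map on $\Omega$, and
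\[
\|\dbar K_q\|\le Ce^{-1/(2a_q)}
\]
locally uniformly. Moreover, if $\tau$ is large enough in terms of $d$, $|S|$ and $r$, then the first partial derivatives of each $\psi(K_q)$ are smaller than $1/(2|Q|)$ in absolute value on $\Omega_0$.
\end{prop}

\begin{proof}
Let $\mathsf d(p):=\min\{1,\dist(p,\Omega^c)\}$. For a smooth $f$ on $\Omega$, let $[f]_j(p)$ be $\mathsf d(p)^j$ times the largest norm of a real partial derivative of $f$ of order $j$ at $p$. Put $M_j(n):=\max_q\sup_\Omega[K_{q,n}]_j$, so that $M_j(0)=0$. We show by induction on $j\ge1$ that $\sup_nM_j(n)<\infty$.

\smallskip\noindent\textbf{Claim.} If $\delta(\gamma)=n$, then
\[
[K_q(\gamma)]_j\le C_j\,(1+M_j(n-1))\,|\gamma|^{2j}\,e^{-(\tau-2b)|\gamma|},
\]
where $C_j$ depends only on $d$, $|S|$, $r$, $j$ and the numbers $\sup_nM_i(n)$ with $i<j$.

\smallskip
To see this, we work at a point $p$ in the support of $\chi_{q,n}$, so that $|\theta_q|\ge e^{-3}$. Write $v:=|V(\gamma)|\le|\gamma|^2$. Put $\mu_i:=1$ for $i<j$ and $\mu_j:=1+M_j(n-1)$. We estimate the three factors in \eqref{e:K}, for $1\le i\le j$.

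By the chain rule and the bounds on the differentials of $\psi$ and $\Delta$, we have $[\psi(K_{m,n-1})]_i\le C\mu_i$ and $[\Delta(\Int\gamma;K_{q,n-1})]_i\le Cv\mu_i$. The $m$th factor of $\chi_{q,n}$ is constant near $p$ unless $|\theta_m|\ge e^{-4}$. Denoting by $Y$ the reciprocal of the denominator in \eqref{e:K}, we therefore get from (E1) that
\[
[\chi_{q,n}]_i\le Cn^i\mu_i,\qquad[Y]_i\le Cv^i\mu_i|Y|.
\]
On the ball about $p$ of radius $\mathsf d(p)/2$, the function $\log\zeta_{*,n-1}$ has Lipschitz constant at most $C(1+M_1(n-1))/\mathsf d(p)$. So $\zeta_{*,n-1}^{\,v}$ varies by a bounded factor on the ball of radius $\mathsf d(p)/\big(2v(1+M_1(n-1))\big)$. Since $N_\gamma$ is holomorphic, Cauchy's inequalities on that ball and \eqref{e:N} give
\[
[N_\gamma]_i\le Cv^i\mu_i\,\zeta_{*,n-1}^{\,v}\,e^{-(\tau-b)|\gamma|}.
\]
Each term of Leibniz's formula contains $\mu_j$ at most once, so the claim follows from \eqref{e:den}.

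\smallskip
Put $\nu_n:=C_j\sup_{l\ge n}l^{2j}e^{-(\tau-2b-\tau_0)l}$, so that $\nu_n=O(e^{-n})$. By the claim,
\[
1+M_j(n)\le(1+\nu_n)(1+M_j(n-1)).
\]
Hence $1+M_j(n)\le\prod_k(1+\nu_k)<\infty$, which completes the induction.

It also follows that $[K_{q,n}-K_{q,n-1}]_j=O(e^{-n})$. So the series $K_q=\sum_n(K_{q,n}-K_{q,n-1})$ converges locally uniformly with all derivatives. By \eqref{e:exact}, its terms with $na_q(p)\le\frac12$ are holomorphic near $p$, which gives the estimate for $\dbar K_q$. Finally, $C_1$ does not depend on $\tau$, so $\sup_nM_1(n)\to0$ as $\tau\to\infty$. Since $\mathsf d\ge\frac12$ on $\Omega_0$, the last assertion follows.
\end{proof}

From now on, we fix $\tau$ as in this proposition.

\subsection{Correlation functions}
Let $F$ be a real function of the spins in a finite set $X\ne\emptyset$. We write $Z_q(\Lambda;F)$ for the sum of weights defining $Z_q(\Lambda)$, with each weight multiplied by the value of $F$.

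\begin{prop}\label{p:corr}
There is a smooth function $\Phi_{q,F}$ on $\Omega$, real at real points, such that $|\dbar\Phi_{q,F}|\le Ce^{-1/(2a_q)}$ locally uniformly and, wherever $a_q=0$,
\[
\Phi_{q,F}=\lim_\Lambda\frac{Z_q(\Lambda;F)}{Z_q(\Lambda)}
\]
along cubes increasing to $\ZZ^d$.
\end{prop}

\begin{proof}
Let $\xi$ range over the configurations that equal $q$ outside a finite set and all of whose contours satisfy $\dist(V(\gamma),X)\le1$. Let $|\xi|$ be the number of incorrect sites of $\xi$, and let $V(\xi)$ be the union of $X$ and the volumes of its contours. Let $\Lambda_m(\xi)$ be the set of $m$-correct sites of $\xi$ in $V(\xi)\setminus X$, and $n_m(\xi)$ the number of those in $X$. Put
\[
N_\xi:=\prod_{\gamma\text{ contour of }\xi}\rho(\gamma)\ \prod_m\theta_m^{n_m(\xi)}Z_m(\Lambda_m(\xi)).
\]

Let $\Lambda$ be a cube with $\dist(X,\Lambda^c)>1$, and let $\sigma$ be a configuration counted by $Z_q(\Lambda)$. Erase each maximal contour of $\sigma$ with $\dist(V(\gamma),X)>1$, by filling its volume with its type. This produces one of the $\xi$, and $\xi=\sigma$ on $X+B$. Each erased contour lies in some $\Lambda_m(\xi)$ or in $\Lambda\setminus V(\xi)$. Conversely, contours can be inserted into these sets independently. Hence
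\begin{equation}\label{e:insert}
Z_q(\Lambda;F)=\sum_\xi F(\xi)\,N_\xi\,Z_q(\Lambda\setminus V(\xi)),
\end{equation}
the sum being over those $\xi$ whose contours lie in $\Lambda$.

We have $|V(\xi)|\le|X|+|\xi|^2$, and both $\sum_m|\partial\Lambda_m(\xi)|$ and $|\partial(V(\xi)^c)|$ are at most $3^d(|\xi|+|X|)$. With constants depending on $F$, it follows from \eqref{e:limit} that
\[
|N_\xi|\le C\zeta_*^{|V(\xi)|}e^{-(\tau-b)|\xi|}.
\]
Define $\Phi_{q,F}:=\sum_\xi T_\xi$, where $T_\xi:=0$ if $\theta_q=0$, and otherwise
\[
T_\xi:=F(\xi)\,N_\xi\,\zeta_q^{-|V(\xi)|}\,e^{\Delta^+(V(\xi);K_q)}\prod_m\chi\Big((1+|\xi|)\log\Big|\frac{\zeta_m}{\zeta_q}\Big|\Big).
\]
On the support of $T_\xi$, we have $a_q|V(\xi)|\le2|X|+2|\xi|$, so $|T_\xi|\le Ce^{-(\tau-2b)|\xi|}$. On a compact subset of $\Omega$, each derivative of $T_\xi$ obeys the same bound up to a power of $1+|\xi|$. For the factor $N_\xi$, this follows from Cauchy's inequalities on balls of radius $c/|V(\xi)|$, as $\log\zeta_*$ is locally Lipschitz. For the other factors, it follows from Proposition \ref{p:smooth}. Moreover,
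\[
\sum_\xi e^{-\tau_0|\xi|}\le\prod_{\gamma:\ \dist(V(\gamma),X)\le1}\big(1+e^{-\tau_0|\gamma|}\big)<\infty.
\]
So $\Phi_{q,F}$ is smooth, and the terms with $|\xi|\ge l$ contribute $O(e^{-l})$ to its first derivatives.

If $(1+|\xi|)a_q(p)<1$, then near $p$ the term $T_\xi$ is a holomorphic function of the parameters and of $K_q$. These terms contribute $O(\|\dbar K_q\|)$ to $\dbar\Phi_{q,F}(p)$, and the others contribute $O(e^{-1/a_q})$. This proves the estimate. Finally, where $a_q=0$, divide \eqref{e:insert} by $Z_q(\Lambda)$ and use \eqref{e:limit}, (E1), (E3) and dominated convergence.
\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item For $d\ge3$, a droplet of diameter $k$ typically has a surface much larger than $k$, which suggests summability in the usual sense. Can $\RN$ be replaced by $\RR_{\mathcal G}$ in these dimensions?
\item Is the pressure of the Ising model definable in some o-minimal structure on a full neighbourhood of its critical point?
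\end{enumerate}

\section{Definability of the phase diagram}\label{s:def}

We first treat the contour models of the previous section. Put $A_q:=\{p\in\Omega_0:a_q(p)=0\}$; these compact sets cover $\Omega_0$.

\begin{prop}\label{p:def}
The sets $A_q$, the function $\zeta_*$ on $\Omega_0$ and the functions $\Phi_{q,F}$ on $A_q$ are definable in $\RN$.
\end{prop}

\begin{proof}
Since $\zeta_*=\zeta_q$ on $A_q$, it suffices by compactness to show that $A_q$, $\zeta_q|_{A_q}$ and $\Phi_{q,F}|_{A_q}$ are definable near each $p_0\in A_q$. Let $Q_0:=\{m\ne q:a_m(p_0)=0\}$, and for $m\in Q_0$ put
\[
g_m:=\log(\zeta_q/\zeta_m)=\log\theta_q-\log\theta_m+\psi(K_q)-\psi(K_m).
\]
These germs belong to $\cE_{p_0}$ and vanish at $p_0$. Near $p_0$, we have
\[
a_q=w_g\qquad\text{and}\qquad a_m=a_q+\re g_m\le w_g+|g_m|.
\]
By Propositions \ref{p:smooth} and \ref{p:corr}, the functions $\psi(K_q)$, $\zeta_q$ and $\Phi_{q,F}$ are $g$-holomorphic. For $m\in Q_0$, we get
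\[
|\dbar\psi(K_m)|\le Ce^{-c/(w_g+|g_m|)}\le Ce^{-c/(2w_g)}+C|g_m|.
\]
Hence $g_m$ is weakly $g$-holomorphic, and $g$ is a gauge.

The matrix of real derivatives $(\theta_{m'}\,\partial g_m/\partial\theta_{m'})_{m,m'\in Q_0}$ at $p_0$ differs from minus the identity by entries smaller than $1/|Q|$. It is therefore invertible, so the differentials of the $g_m$ are independent. Near $p_0$, the real points with $a_q=0$ are those with all $g_m\ge0$. We conclude by Proposition \ref{p:corner}, since $\Omega_0$ is semialgebraic.
\end{proof}

It remains to map $\cD$ into $\Omega_0$, in such a way that the contour weights stay holomorphic at zero temperature.

\begin{proof}[Proof of the Main Theorem]
The assertions about $\RN$ itself are in Theorem \ref{t:omin}. Choose an integer $M\ge3/\kappa$, and put $U_1:=\lfloor MU_0\rfloor-1$. For every contour, the Peierls condition shows that the integer $m(\gamma):=\sum_{x\in\bar\gamma}U_1(\gamma_{x+B})$ satisfies
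\[
m(\gamma)\ge(M\kappa-2)|\gamma|\ge|\gamma|.
\]
We use a parameter $u_0$, and a parameter $u_\omega$ for each pattern $\omega\in S^B$ other than the constant patterns from $Q$. This determines $r$, and hence $\tau$. Put $\beta_0:=M(\tau+2)$, $\varepsilon_0:=1/(2M)$ and
\[
\rho(\gamma):=\big(e^{-\beta_0/M}u_0\big)^{m(\gamma)}\prod_{x\in\bar\gamma}u_{\gamma_{x+B}}.
\]
On $\Omega$, we have $|\rho(\gamma)|\le(4e^{-\tau-2})^{|\gamma|}$, so \eqref{e:peierls} holds.

Given an interaction $U$ and real numbers $\beta$ and $E$, define $p=(\theta,u)$ by
\[
\theta_q:=e^{E-U(q)},\qquad u_0:=e^{(\beta_0-\beta)/M},\qquad u_\omega:=e^{E-U(\omega)+\beta U_1(\omega)/M}.
\]
At $p$, the weight of a configuration in $Z_q(\Lambda)$ is $\exp\sum_{x\in\Lambda}(E-U(\sigma_{x+B}))$. If $\Lambda$ is a cube, these configurations are exactly those equal to $q$ outside a slightly smaller cube. Whenever $p\in\Omega$, it therefore follows from \eqref{e:limit} and (E1), for any $q$ with $a_q(p)=0$, that
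\begin{equation}\label{e:P}
P(U)=-E+\log\zeta_*(p).
\end{equation}

Now let $(\beta,W)\in\cD$, $U:=\beta(U_0+W)$ and $E:=\min_qU(q)$. Then $\max_q\theta_q=1$ and
\[
U(\omega)-E-\beta U_1(\omega)/M\ge\beta(1/M-2\varepsilon_0)=0,
\]
so $p\in\Omega_0$. The map $(\beta,W)\mapsto p$ is definable in $\RR_{\exp}$, and in $\RR_{\rm an}$ for bounded $\beta$. Thus part (1) follows from \eqref{e:P} and Proposition \ref{p:def}.

For part (2), let $1_q$ be the indicator function of the constant pattern $q$. The translation-invariant Gibbs states are the tangent functionals of the pressure \cite{Isr}. So the right derivative of $t\mapsto P(U-t1_q)$ at $0$ is the largest probability, under such a state, that the origin is $q$-correct. With $\beta$ and $E$ held fixed, the perturbation only multiplies $\theta_q$ by $e^t$. By \eqref{e:P}, this derivative equals
\[
\max_{m:\ a_m(p)=0}\Big(\delta_{qm}+\theta_q\frac{\partial\psi(K_m)}{\partial\theta_q}\Big),
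\]
where $\delta_{qm}$ is Kronecker's symbol. By Proposition \ref{p:smooth}, it exceeds $\frac12$ if and only if $a_q(p)=0$. Hence $\cD_q$ is the preimage of $A_q$, and part (2) follows from Proposition \ref{p:def}.

Finally, on $\cD_q$, Proposition \ref{p:corr} shows that the Gibbs measures with boundary condition $q$ converge and that $\mu_q(F)=\Phi_{q,F}(p)$. This gives part (3).
\end{proof}

\begin{proof}[Proof of the Main Corollary]
An analytic path on $[0,1]$ is definable in $\RR_{\rm an}$. The polynomial paths of degree at most $k$ form a semialgebraic family, and so do the linear spaces $L$. The transitions of a path $\lambda$ are the relative boundary points of the sets $\lambda^{-1}(\cD_q)$. So (1) and (2) follow from o-minimality and uniform finiteness \cite[Chapter 3]{vdD}, and (3) follows from the triangulation and trivialization theorems \cite[Chapters 8 and 9]{vdD}.
\end{proof}

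\end{document}
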